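\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Comparison Theorem for\\ Floquet and Lam\'e--Wangerin Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Volkmer proved that the Floquet eigenvalues of Lam\'e's equation of real degree $\nu$, for the multiplier $\ee^{\ii\pi(\nu+1)}$, are the eigenvalues of two generalized Lam\'e--Wangerin problems, merged in a definite order. We deduce this theorem, for all real $\nu$, from a computation with a $2\times2$ matrix and one application of the residue theorem. The degree and the modulus stay fixed throughout. Volkmer's other two comparison theorems follow as well.

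\medskip\noindent
\emph{Key words:} Lam\'e functions; Hill's equation; rotation number

\noindent
\emph{Mathematics Subject Classification:} 33E10; 34B30
\end{abstract}

\section{Introduction}

We consider Lam\'e's equation (Arscott \cite[Chapter~IX]{A})
\begin{gather}\label{lame}
w''+\big(h-\nu(\nu+1)k^2\sn^2(z,k)\big)w=0
\end{gather}
with fixed $\nu\in\R$ and $k\in(0,1)$. The function $\sn^2z$ is even, is real on the real axis, and has periods $2K$ and $2\ii K'$. Its poles are the points congruent to $\ii K'$, and $k^2\sn^2(u+\ii K')=u^{-2}+O(1)$ as $u\to0$; see Whittaker and Watson \cite[Chapter~XXII]{WW}. We need nothing else about elliptic functions.

The Floquet eigenvalue problem for \eqref{lame} is posed on the real axis. The two Lam\'e--Wangerin problems are posed on the segment joining the singularities $\ii K'$ and $2K+\ii K'$; see \cite[Section~15.6]{EMO}. Volkmer \cite{V} extended the latter problems from $\nu\ge-\frac12$ to all real $\nu$, including the range $\nu\le-\frac32$ where Sturm--Liouville theory does not apply to them. His main comparison theorem \cite[Theorem~5.2]{V} identifies each Floquet eigenvalue for the multiplier $\ee^{\ii\pi(\nu+1)}$ with a Lam\'e--Wangerin eigenvalue of specified kind and index.

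For integer $\nu$ this theorem contains the result of Ince \cite{I} and Erd\'elyi \cite{Erd} on the coexistence of periodic solutions. A proof of that result by Ince's recursions is given in Haese-Hill, Halln\"as and Veselov \cite[Section~2]{HHV}. For positive integer $\nu$, Takemura \cite[Proposition~2.1]{T} showed that the periodic and antiperiodic eigenvalues consist of those of the Lam\'e polynomials and those of the square integrable solutions between two poles.

For general $\nu$, the only earlier proof I know is the one in \cite{V}. There \eqref{lame} is put in Fuchsian form, and three-term recursions and Perron's rule turn the Lam\'e--Wangerin problems into problems for infinite Jacobi matrices. Perturbation theory shows that these matrices are self-adjoint with compact resolvent and that their eigenvalues are continuous in $(\nu,k)$. The order of the eigenvalues is then read off at $k=0$, and integer $\nu$ is reached by a limit.

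The proof below uses none of these steps. Section~\ref{F} recalls textbook facts on Hill's equation. Of these, only the number of zeros of periodic and antiperiodic eigenfunctions goes beyond what is quoted in \cite{V}. In Section~\ref{AC} we write the translation by $2K$ as a product of two half-turns, which shows that every Floquet eigenvalue in question is a Lam\'e--Wangerin eigenvalue. In Section~\ref{Z} we sum the residues of $w'/w$, which determines its kind. The theorem follows in Section~\ref{C}. Section~\ref{W}, which is not needed for it, derives the remaining comparison theorems \cite[Theorems~5.3 and~5.4]{V}.

I regard the proof as new, but Theorems~\ref{C:t}, \ref{W:t1} and~\ref{W:t2} are Volkmer's, and the tools are classical. Lemma~\ref{AC:l}(a) is \cite[Lemma~5.1]{V}; for integer $\nu$ a similar parity argument occurs in \cite[Section~3]{T}. Lemma~\ref{Z:l} is related to the count of zeros in \cite[Theorem~8.3]{V}, which is obtained there by a homotopy. The use of half-period symmetry is standard for even Hill equations (Magnus and Winkler \cite[Chapter~1]{MW}). The matrix computation is a form of the reducibility criterion for hypergeometric monodromy groups (Beukers and Heckman \cite{BH}). Relating numbers of zeros to local exponents is an idea familiar from Klein \cite{Kl}, and for rotation numbers we refer to Johnson and Moser \cite{JM}. Recently Chen and Zhang \cite{CZ} combined a different trace identity with Hill's theory to count Lam\'e equations with unitary monodromy.

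\section{Floquet solutions and rotation numbers}\label{F}

Let $\mu\in\R$. A nontrivial solution of \eqref{lame} with
\begin{gather}\label{F:floquet}
w(z+2K)=\ee^{\ii\pi\mu}w(z),\qquad z\in\R,
\end{gather}
is a Floquet eigenfunction, and $h$ is then a Floquet eigenvalue. The eigenvalue is double if all solutions satisfy \eqref{F:floquet}, and simple otherwise. We use two facts that hold for every Hill equation with a real continuous coefficient; see Eastham \cite[Theorem~2.3.1, Section~2.4 and Theorem~3.1.2]{E}.
\begin{enumerate}\itemsep=0pt
\item[(F1)] The eigenvalues are real. With double ones listed twice, they form a sequence $h_0(\mu,\nu)\le h_1(\mu,\nu)\le\cdots$ tending to $\infty$. The number $h_m(\mu,\nu)$ lies in the closed interval with endpoints $h_m(0,\nu)$ and $h_m(1,\nu)$.
\item[(F2)] Real eigenfunctions for $h_m(0,\nu)$ and $h_m(1,\nu)$ have $2\lceil m/2\rceil$ and $2\lfloor m/2\rfloor+1$ zeros in $[0,2K)$, respectively. These two numbers are $m$ and $m+1$ in some order.
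\end{enumerate}

For real $h$, take a nontrivial real solution $w$ and define the rotation number
\begin{gather*}
\rho(h)=\limsup_{n\to\infty}\frac1n\,\#\{z\in[0,2nK)\colon w(z)=0\}.
\end{gather*}
By Sturm's comparison theorem, $\rho(h)$ is independent of $w$ and nondecreasing in $h$. Hence (F1) and (F2) give
\begin{gather}\label{F:band}
m\le\rho(h_m(\mu,\nu))\le m+1,\qquad m\in\N_0=\{0,1,2,\dots\}.
\end{gather}
Replacing $\nu$ by $-\nu-1$ changes neither \eqref{lame} nor $\rho$.

A Floquet eigenfunction $w$ is analytic in the strip $P=\{z\colon|\Im z|<K'\}$, and $|w|$ and $w'/w$ have period $2K$ there. Choose $\epsilon\in(0,K')$ so small that $w$ has no zeros with $0<\Im z\le\epsilon$, and put
\begin{gather}\label{F:theta}
\theta(w)=\frac1{\pi\ii}\int_{\ii\epsilon}^{2K+\ii\epsilon}\frac{w'(z)}{w(z)}\,{\rm d}z.
\end{gather}
Thus $\pi\theta(w)$ is the increment of $\arg w$ over one period, taken just above the real axis.

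\begin{Lemma}\label{F:l}
A Floquet eigenfunction $w$ with eigenvalue $h$ satisfies $\rho(h)=|\theta(w)|$. If $w$ is a constant multiple of a real solution, then $\rho(h)=-\theta(w)$.
\end{Lemma}

\begin{proof}
If $w$ is a multiple of a real solution, it has $\rho(h)$ real zeros per period, all simple. Move the path of integration to the real axis, passing above these zeros on small semicircles. The argument of $w$ is constant between the zeros and drops by $\pi$ on each semicircle. So $\theta(w)=-\rho(h)$.

Otherwise $\Re w$ and $\Im w$ are linearly independent solutions on $\R$, and their Wronskian $\Im(\bar ww')$ is a nonzero constant. Hence $w$ has no real zeros and $\arg w$ is strictly monotone on $\R$. It changes by $\pi\theta(w)$ in each period. The real solution $\Im w$ vanishes exactly when $\arg w\in\pi\Z$, so $\rho(h)=|\theta(w)|$.
\end{proof}

\section{Analytic continuation and half-turns}\label{AC}

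Let $h\in\C$. Let $G$ be the strip $-K'<\Im z<3K'$ with the rays $\ii K'+(-\infty,0]$ and $\ii K'+[2K,\infty)$ removed. This domain is simply connected and free of singularities, and it contains both $P$ and the segment $(\ii K',2K+\ii K')$. We regard all solutions of \eqref{lame} as analytic functions on $G$. Let $w_1$, $w_2$ be the solutions whose initial values $(w,w')$ at $K+\ii K'$ are $(1,0)$, $(0,1)$, respectively.

Write $u=z-\ii K'$. We say that a function is \emph{of type $s$} if, for small $u$ with $|\arg u|<\pi$, it equals
\begin{gather}\label{AC:type}
u^s\sum_{n=0}^\infty q_nu^{2n}.
\end{gather}
We allow $q_0=0$, so type $s+2$ implies type $s$. For $j=1,2$ set
\begin{gather*}
E^{(j)}(\nu)=\{h\in\C\colon w_j\text{ is of type }\nu+1\}.
\end{gather*}
This is the set of eigenvalues of the $j$th generalized Lam\'e--Wangerin problem of \cite[Section~3]{V}, and $w_j$ is the corresponding Lam\'e--Wangerin function. Note that $h\in E^{(j)}(-\nu-1)$ means that $w_j$ is of type $-\nu$.

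The half-turns about $K+\ii K'$ and $\ii K'$ preserve \eqref{lame}. They define linear maps $R$, $S$ of the solution space by
\begin{gather*}
(Rw)(z)=w(2K+2\ii K'-z),\qquad (Sw)(z)=w(2\ii K'-z),\qquad z\in P.
\end{gather*}
The formula for $R$ holds on all of $G$, since $G$ is symmetric about $K+\ii K'$. Therefore
\begin{gather}\label{AC:SR}
Rw_1=w_1,\qquad Rw_2=-w_2,\qquad (SRw)(z)=w(z+2K)\quad\text{for }z\in P.
\end{gather}
For $z\in P$ we have $-\pi<\arg u<0$, so $S$ replaces $u$ by $\ee^{\ii\pi}u$. In particular, $S$ multiplies a solution of type $s$ by $\ee^{\ii\pi s}$.

Let $s_1\ge s_2$ be the numbers $\nu+1$ and $-\nu$. In the variable $u^2$, equation \eqref{lame} has a regular singularity at $0$ with exponents $s_1/2$, $s_2/2$. By the method of Frobenius \cite[Chapter~4]{CL}, there is a basis of solutions $y_1$, $y_2$ such that $y_1$ is of type $s_1$ and $y_2-\gamma y_1\log u$ is of type $s_2$. Here $\gamma$ is a constant, which is zero unless $s_1-s_2$ is an even integer. Thus
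\begin{gather}\label{AC:S}
Sy_1=\ee^{\ii\pi s_1}y_1,\qquad Sy_2=\ee^{\ii\pi s_2}(y_2+\ii\pi\gamma y_1).
\end{gather}
So the eigenvalues of $S$ are $\lambda:=\ee^{\ii\pi(\nu+1)}$ and $\ee^{-\ii\pi\nu}=-\lambda^{-1}$, and $\det SR=1$.

\begin{Lemma}\label{AC:l}
Let $\nu\in\R$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] If $h\in E^{(j)}(\nu)$, then $w_j$ is a Floquet eigenfunction with $\mu=\nu+j$.
\item[$(b)$] The set of Floquet eigenvalues for $\mu=\nu+1$ is $E^{(1)}(\nu)\cup E^{(2)}(-\nu-1)$.
\item[$(c)$] If one of these eigenvalues is double, then $\nu\in\Z$ and the eigenvalue lies in both sets.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We have $SRw_j=(-1)^{j-1}\lambda w_j$. Now use \eqref{AC:SR}.

(b) If $h$ lies in the union, then by (a) one of $\lambda$, $\lambda^{-1}$ is an eigenvalue of $SR$. Since $\det SR=1$, both are. So $h$ is a Floquet eigenvalue for $\mu=\nu+1$.

Conversely, suppose that $\lambda$ is an eigenvalue of $SR$. In the basis $w_1$, $w_2$ write
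\begin{gather*}
R=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\end{gather*}
Then
\begin{gather*}
a+d=\tr S=\lambda-\lambda^{-1},\qquad a-d=\tr SR=\lambda+\lambda^{-1},\qquad ad-bc=-1.
\end{gather*}
Hence $a=\lambda$, $d=-\lambda^{-1}$ and $bc=0$. This says that
\begin{gather}\label{AC:alt}
Sw_1=\ee^{\ii\pi(\nu+1)}w_1\qquad\text{or}\qquad Sw_2=\ee^{-\ii\pi\nu}w_2.
\end{gather}
We must show that $w_1$ is of type $\nu+1$ or $w_2$ is of type $-\nu$. If $s_1-s_2$ is not an even integer, this follows from \eqref{AC:alt}, because $S$ then has distinct eigenvalues with eigenvectors $y_1$, $y_2$ of types $s_1$, $s_2$. Suppose that $s_1-s_2$ is an even integer, so that $y_1$ is of both types. If $\gamma\ne0$, every eigenvector of $S$ is a multiple of $y_1$ by \eqref{AC:S}, and \eqref{AC:alt} again suffices. If $\gamma=0$, both $w_1$ and $w_2$ are of type $s_2$, and $s_2$ is $\nu+1$ or $-\nu$.

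(c) Here $SR=\lambda I$. Taking determinants gives $\lambda^2=1$, so $\nu\in\Z$ and $s_1-s_2$ is odd. Since $S=\lambda R$, both equations in \eqref{AC:alt} hold. As in (b), $w_1$ is of type $\nu+1$ and $w_2$ is of type $-\nu$.
\end{proof}

\section{Zeros of Lam\'e--Wangerin functions}\label{Z}

Lemma~\ref{AC:l}(a) determines $\theta(w_j)$ modulo $2$. Counting zeros adds a lower bound.

\begin{Lemma}\label{Z:l}
If $h\in E^{(j)}(\nu)$, then $\theta(w_j)=2\ell+\nu+j$ for some integer $\ell\ge0$.
\end{Lemma}

\begin{proof}
Let $L=w_j'/w_j$. Since $w_j$ is an eigenvector of both $SR$ and $S$, we have
\begin{gather}\label{Z:sym}
L(z+2K)=L(z),\qquad L(2\ii K'-z)=-L(z)
\end{gather}
in $P$, and consequently also in $K'<\Im z<3K'$. The function $L$ is meromorphic in $G$. By \eqref{AC:type} it extends to a full neighborhood of $\ii K'$, with residue $\nu+1+2r$ at that point, where $q_r$ is the first nonzero coefficient. By periodicity, $L$ extends to a meromorphic function satisfying \eqref{Z:sym} on the uncut strip $-K'<\Im z<3K'$.

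Take $\epsilon$ as in \eqref{F:theta}. Integrate $L$ counterclockwise around a rectangle of width $2K$ whose horizontal sides lie on $\Im z=\epsilon$ and $\Im z=2K'-\epsilon$ and whose vertical sides avoid the poles. By \eqref{Z:sym}, the vertical sides cancel and each horizontal side contributes $\pi\ii\theta(w_j)$. So $\theta(w_j)$ is the sum of the residues of $L$ in $0<\Im z<2K'$, with $z$ taken modulo $2K$.

Modulo $2K$, the involution $z\mapsto2\ii K'-z$ has two fixed points, $\ii K'$ and $K+\ii K'$. The residues there are $\nu+1+2r$ and $j-1$. Every other pole is a simple zero of $w_j$ and has residue $1$. The involution groups these poles in pairs. If there are $t$ pairs, the sum of the residues is $2(r+t)+\nu+j$.
\end{proof}

For example, let $\nu=-2$. The functions $\sn z$, $\cn z$ (with $j=1$) and $\dn z$ (with $j=2$) all have $\ell=0$. The values of $\theta$ are $-1$, $-1$, $0$, in agreement with Lemma~\ref{F:l}.

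\section{Comparison of Floquet and Lam\'e--Wangerin eigenvalues}\label{C}

By Lemma~\ref{AC:l}(a) and (F1), the set $E^{(j)}(\nu)$ is real, bounded below and without finite accumulation point. We list its elements as
\begin{gather*}
H^{(j)}_0(\nu)<H^{(j)}_1(\nu)<H^{(j)}_2(\nu)<\cdots.
\end{gather*}
The proof of the following theorem \cite[Theorem~5.2]{V} also shows that these lists are infinite.

\begin{Theorem}\label{C:t}
Let $0<k<1$ and $\nu\in\R$. Put $p=\lceil|\nu|\rceil$ and $h_m=h_m(\nu+1,\nu)$. In the formulas below, $0\le m<p$ and $i\in\N_0$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] For $\nu\ge0$,
\begin{gather*}
h_m=H^{(2)}_m(-\nu-1),\qquad h_{p+2i}=H^{(1)}_i(\nu),\qquad h_{p+2i+1}=H^{(2)}_{p+i}(-\nu-1).
\end{gather*}
\item[$(b)$] For $\nu<0$,
\begin{gather*}
h_m=H^{(1)}_m(\nu),\qquad h_{p+2i}=H^{(2)}_i(-\nu-1),\qquad h_{p+2i+1}=H^{(1)}_{p+i}(\nu).
\end{gather*}
\item[$(c)$] For $\nu\in\Z$,
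\begin{gather*}
h_0<h_1<\dots<h_p\qquad\text{and}\qquad h_{p+2i}=h_{p+2i+1}<h_{p+2i+2}.
\end{gather*}
\end{enumerate}
\end{Theorem}

\begin{proof}
If $\nu\ge0$, put $E_+=E^{(1)}(\nu)$ and $E_-=E^{(2)}(-\nu-1)$. If $\nu<0$, interchange these two definitions. By Lemma~\ref{AC:l}(b), $E_+\cup E_-=\{h_0,h_1,\dots\}$. By Lemmas~\ref{F:l} and~\ref{Z:l}, the Lam\'e--Wangerin function $w$ belonging to $h\in E_\pm$ satisfies
\begin{gather}\label{C:theta}
\theta(w)=2\ell+1\pm|\nu|\quad\text{for some }\ell\in\N_0,\qquad \rho(h)=|\theta(w)|.
\end{gather}
Statements (a) and (b) amount to
\begin{gather}\label{C:claim}
E_+=\{h_p<h_{p+2}<h_{p+4}<\cdots\},\qquad E_-=\{h_0<\dots<h_{p-1}<h_{p+1}<h_{p+3}<\cdots\}.
\end{gather}

Suppose first that $\nu\notin\Z$. The $h_m$ are distinct by Lemma~\ref{AC:l}(c). Put $x_n=2n+1+|\nu|$ for $n\in\Z$. By \eqref{C:theta}, we have $\rho(h_m)=|x_n|$, with $n=\ell\ge0$ if $h_m\in E_+$ and with $n=-\ell-1<0$ if $h_m\in E_-$. The set $(m,m+1)\cup(-m-1,-m)$ meets each noninteger class modulo $2$ exactly once, so by \eqref{F:band} the index $n$ is the unique integer with $m<|x_n|<m+1$. For $n\ge0$ we have $p+2n<x_n<p+2n+1$. Hence $h_m$ lies only in $E_+$ if $m\in\{p,p+2,\dots\}$, and only in $E_-$ otherwise. This is \eqref{C:claim}.

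Now suppose that $\nu\in\Z$, so $|\nu|=p$. By \eqref{C:theta}, $\rho(h_m)$ is an integer with the parity of $p+1$. Therefore \eqref{F:band} gives
\begin{gather}\label{C:int}
\rho(h_m)\le p-1\quad\text{for }m<p,\qquad \rho(h_{p+2i})=\rho(h_{p+2i+1})=p+2i+1.
\end{gather}
On $E_+$ we have $\rho\ge p+1$. So $h_0,\dots,h_{p-1}$ lie only in $E_-$, and they are simple by Lemma~\ref{AC:l}(c). Conversely, let $h_m$ be simple. Its Lam\'e--Wangerin function $w$ has the real multiplier $(-1)^{p+1}$, and so do $\Re w$ and $\Im w$. Thus $w$ is a multiple of a real solution, and Lemma~\ref{F:l} gives
\begin{gather*}
\rho(h_m)=-(2\ell+1\pm p)\le p-1,
\end{gather*}
which forces $m<p$. Hence every $h_m$ with $m\ge p$ is double, and lies in $E_+\cap E_-$ by Lemma~\ref{AC:l}(c). By \eqref{C:int}, the equal pairs are exactly $h_{p+2i}=h_{p+2i+1}$. This proves (c) and \eqref{C:claim}.
\end{proof}

\section{Comparison of Lam\'e--Wangerin eigenvalues}\label{W}

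The preceding proof also gives the rotation number of every Lam\'e--Wangerin eigenvalue.

\begin{Lemma}\label{W:l}
For $\nu\in\R$ and $j=1,2$, the sequence $\rho\big(H^{(j)}_m(\nu)\big)$, $m\in\N_0$, is the nondecreasing rearrangement of $|2\ell+\nu+j|$, $\ell\in\N_0$.
\end{Lemma}

\begin{proof}
Since $\rho$ is nondecreasing and $\nu$ is arbitrary, it suffices to show that the values of $\rho$ on $E_\pm$, counted with repetitions, are the numbers $\big|2\ell+1\pm|\nu|\big|$, $\ell\in\N_0$. For $\nu\notin\Z$ this holds because the map $m\mapsto n$ in the preceding proof is a bijection from $\N_0$ to $\Z$. For $\nu\in\Z$, by \eqref{F:band} and parity, $\rho(h_{p-1}),\dots,\rho(h_0)$ are the first $p$ terms of $p-1,p-1,p-3,p-3,\dots$. These are the numbers $|2\ell+1-p|$ with $0\le\ell<p$. The other values are given by \eqref{C:claim} and \eqref{C:int}.
\end{proof}

We evaluate this in two cases, where $p$ now denotes any element of $\N_0$.

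First let $|\nu+p+1|<\frac12$, and let $N(h)$ be the integer nearest to $\rho(h)$. For the eigenvalues below there are no ties in the rounding, and $N(h)<N(h')$ implies $h<h'$. By Lemma~\ref{W:l}, the sequence $N\big(H_m^{(j)}(\nu)\big)$ is the nondecreasing rearrangement of $|2\ell+j-p-1|$. Treating $-\nu-1$ in the same way, we find for $i\ge0$ and $0\le m<p$ that
\begin{gather}
N\big(H^{(j)}_{p+i}(\nu)\big)=p+2i+j-1,\qquad N\big(H^{(j)}_i(-\nu-1)\big)=p+2i+j,\label{W:high}\\
\big(N\big(H^{(1)}_m(\nu)\big),N\big(H^{(2)}_m(\nu)\big)\big)=
\begin{cases}(m,m+1)&\text{if $m+p$ is even},\\ (m+1,m)&\text{if $m+p$ is odd}.\end{cases}\label{W:low}
\end{gather}

Next let $\nu=-p-\frac12$. The numbers $|2\ell+\nu+j|$ with $\ell<p$ are $\frac12,\frac32,\dots,p-\frac12$ in some order, and $\ell=p+i$ gives $p+2i+j-\frac12$. The latter number is also $\rho\big(H_i^{(j)}(-\nu-1)\big)$. All the eigenfunctions concerned have multiplier $\pm\ii$. So each eigenvalue equals some $h_n\big(\frac12,\nu\big)$, and $n=\rho-\frac12$ by \eqref{F:band}. Thus, for $0\le m<p$ and $i\ge0$,
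\begin{gather}\label{W:half}
H^{(j)}_m(\nu)=h_m\big(\tfrac12,\nu\big),\qquad H^{(j)}_{p+i}(\nu)=H^{(j)}_i(-\nu-1)=h_{p+2i+j-1}\big(\tfrac12,\nu\big).
\end{gather}
The sequence $h_n\big(\frac12,\nu\big)$ is strictly increasing, as its rotation numbers are.

We now obtain \cite[Theorems~5.3 and~5.4]{V}.

\begin{Theorem}\label{W:t1}
Let $p\in\N_0$, and let $H$ stand for $H^{(1)}$ or for $H^{(2)}$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] For $|\nu+p+1|<\frac12$ and $i\in\N_0$, we have $H_{p+i}(\nu)<H_i(-\nu-1)<H_{p+i+1}(\nu)$.
\item[$(b)$] For $\nu=-p-\frac12$ and $i\in\N_0$, we have $H_{p+i}(\nu)=H_i(-\nu-1)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (a) follows from \eqref{W:high}, and part (b) is contained in \eqref{W:half}.
\end{proof}

\begin{Theorem}\label{W:t2}
Write $H^{(j)}_m=H^{(j)}_m(\nu)$. Put $p=0$ if $\nu>-\frac32$. Otherwise define the integer $p\ge1$ by $-p-\frac32<\nu\le-p-\frac12$.
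\begin{enumerate}\itemsep=0pt
\item[$(a)$] For $m\ge p$, we have $H^{(1)}_m<H^{(2)}_m<H^{(1)}_{m+1}$.
\item[$(b)$] Let $m<p$ and $\nu\ne-p-\frac12$. Then $H^{(1)}_m<H^{(2)}_m$ if $m+p$ is even, and $H^{(1)}_m>H^{(2)}_m$ if $m+p$ is odd. Both numbers are smaller than $H^{(1)}_{m+1}$ and $H^{(2)}_{m+1}$.
\item[$(c)$] For $m<p$ and $\nu=-p-\frac12$, we have $H^{(1)}_m=H^{(2)}_m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $\nu>-\frac32$, then $|\nu+1|<\nu+2<\nu+3<\cdots$, and Lemma~\ref{W:l} gives (a). Let $p\ge1$. If $\nu=-p-\frac12$, then (a) and (c) follow from \eqref{W:half}. Otherwise \eqref{W:high} gives (a), and \eqref{W:low} gives the order within each pair in (b). This order alternates for $m=0,1,\dots,p$. So for $m<p$, the larger member of the $m$th pair and the smaller member of the next pair carry the same superscript $j$. The inequality $H^{(j)}_m<H^{(j)}_{m+1}$ completes the proof of (b).
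\end{proof}

\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{A} Arscott F.M., \emph{Periodic differential equations}, Pergamon Press, New York, 1964.

\bibitem{BH} Beukers F., Heckman G., Monodromy for the hypergeometric function ${}_nF_{n-1}$, \emph{Invent. Math.} \textbf{95} (1989), 325--354.

\bibitem{CZ} Chen Z., Zhang S., Exact counting of spherical metrics with one conical singularity on rectangular tori, arXiv:2608.30174.

\bibitem{CL} Coddington E.A., Levinson N., \emph{Theory of ordinary differential equations}, McGraw-Hill, New York, 1955.

\bibitem{E} Eastham M.S.P., \emph{The spectral theory of periodic differential equations}, Scottish Academic Press, Edinburgh, 1973.

\bibitem{Erd} Erd\'elyi A., On Lam\'e functions, \emph{Philos. Mag.} (7) \textbf{31} (1941), 123--130.

\bibitem{EMO} Erd\'elyi A., Magnus W., Oberhettinger F., Tricomi F.G., \emph{Higher transcendental functions}, Vol.~III, McGraw-Hill, New York, 1955.

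\bibitem{HHV} Haese-Hill W.A., Halln\"as M.A., Veselov A.P., On the spectra of real and complex Lam\'e operators, \emph{SIGMA} \textbf{13} (2017), 049, arXiv:1609.06247.

\bibitem{I} Ince E.L., Further investigations into the periodic Lam\'e functions, \emph{Proc. Roy. Soc. Edinburgh} \textbf{60} (1940), 83--99.

\bibitem{JM} Johnson R., Moser J., The rotation number for almost periodic potentials, \emph{Comm. Math. Phys.} \textbf{84} (1982), 403--438.

\bibitem{Kl} Klein F., Ueber die Nullstellen der hypergeometrischen Reihe, \emph{Math. Ann.} \textbf{37} (1890), 573--590.

\bibitem{MW} Magnus W., Winkler S., \emph{Hill's equation}, Interscience, New York, 1966.

\bibitem{T} Takemura K., Analytic continuation of eigenvalues of the Lam\'e operator, \emph{J.~Differential Equations} \textbf{228} (2006), 1--16, arXiv:math/0311307.

\bibitem{V} Volkmer H., Eigenvalue problems for Lam\'e's differential equation, \emph{SIGMA} \textbf{14} (2018), 131, 21~pages, arXiv:1808.04877.

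\bibitem{WW} Whittaker E.T., Watson G.N., \emph{A course of modern analysis}, 4th ed., Cambridge University Press, Cambridge, 1927.

\end{thebibliography}

\end{document}
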